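\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\title{Even integers as sums of squares over fields of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there are only finitely many totally real number fields, of all degrees together, in which every totally positive multiple of 2 is a sum of integral squares. This establishes the finiteness predicted by Kala and Yatsyna, who found all such fields of degree at most 5. For an arbitrary positive integer $m$ in place of 2, we show that the root discriminant of the field is $O_\ve(m^{2+\ve})$, independently of the degree and of the number of squares. We also determine all real cyclotomic fields that have the property for $m=2$.
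\end{abstract}

\section{Introduction}

Lagrange's four square theorem extends to every number field if denominators are allowed, and to almost no totally real field if they are not. Both facts are due to Siegel. He proved that the only totally real fields in which all totally positive integers are sums of integral squares are $\Q$ and $\Q(\sqrt5)$ \cite{Si3}, while each totally real field $K$ has, for some positive integer $m$, the following property \cite{Si1}:
\begin{equation}
\text{every element of } m\co_K^+ \text{ is a sum of squares of elements of } \co_K. \tag{$P_m$}
\end{equation}
Here $\co_K^+$ is the set of totally positive integers of $K$, and the number of squares is unrestricted.

For fixed $m$, there are finitely many fields with $(P_m)$ in each given degree \cite{KY2}, and quadratic fields were studied in detail in \cite{KY1, Ra}. In the first open case $m=2$, Kala and Yatsyna \cite[Theorem 1.1]{KY3} proved by a large computation that the fields of degree at most 5 with $(P_2)$ are exactly
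\begin{equation}\label{eq:list}
\Q,\ \Q(\sqrt2),\ \Q(\sqrt3),\ \Q(\sqrt5),\ K_7,\ \Q[x]/(x^3-4x-2),\ \Q(\sqrt2,\sqrt5),\ K_{20},
\end{equation}
where $K_q=\Q(\zeta_q+\zeta_q^{-1})$. They tentatively conjectured that higher degrees contribute no further examples. Our main result shows that they contribute at most finitely many.

\begin{theorem}\label{thm:main}
Up to isomorphism, there are only finitely many totally real number fields $K$ such that every element of $2\co_K^+$ is a sum of squares of integers of $K$. Their degrees and discriminants are bounded by an effectively computable absolute constant.
\end{theorem}

Property $(P_2)$ follows from several other conditions that have been studied. One is the local-global principle for sums of integral squares, considered by Scharlau \cite{Sc}; it is strictly stronger, since it fails for both cubic fields in \eqref{eq:list}. Another is the existence of a universal classical ternary form over a field not containing $\sqrt2$, by Kala--Kramer--Kr\'asensk\'y \cite{KKK}. A third is that every indecomposable is of the form $x^2$ or $x^2/2$. In their proof of Kitaoka's conjecture, Kala--Kominers--Oller--Yatsyna \cite{KKOY} showed that this last condition forces $K=\Q$, $\Q(\sqrt3)$, or $\Q(\sqrt5)$.

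One half of the proof of Theorem \ref{thm:main} works for every $m$. It gives a version of the fixed-degree finiteness theorem of \cite{KY2} that is uniform in the degree.

\begin{theorem}\label{thm:rd}
For every $\ve>0$ there is an effectively computable constant $c(\ve)$ with the following property. If $K$ is a totally real number field of degree $d$ and discriminant $\Delta$, and every element of $m\co_K^+$ is a sum of squares of integers of $K$, then
\[\Delta^{1/d}\le c(\ve)\,m^{2+\ve}.\]
\end{theorem}

As in \cite{KY2, KY3}, the starting point is that the elements $y_j$ in $m\alpha=\sum y_j^2$ are much smaller than $\alpha$ when $\alpha$ is large. Those papers use this to find small generators of $K$. We apply it to exponentially many $\alpha$ at once, and deduce that the lattice $\co_K$ is already well distributed in cubes of side not much larger than $m$.

By Theorem \ref{thm:rd}, a field with $(P_2)$ has at least $2^d$ integers whose conjugates are all bounded by an absolute constant. The other half of the proof shows that it has only $\exp(O((\log d)^4))$ of them. For this we count the prime ideals that divide elements of norm at most $r^d$, by induction on $r$. Representations of totally positive elements $2\alpha$ give vectors, and the $2\times2$ determinants of these vectors tend to be smaller than $\alpha$, or more divisible by 2. This is where $m=2$ is essential.

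Finally, we confirm the conjecture of Kala and Yatsyna for all real cyclotomic fields. They proved it when $q$ is a prime or a power of two \cite[Theorem 1.3]{KY3}; the analogous question for universal ternary forms was answered by Kr\'asensk\'y \cite{Kr}.

\begin{theorem}\label{thm:cyc}
Let $q$ be a positive integer. Every element of $2\co_{K_q}^+$ is a sum of squares of integers of $K_q$ if and only if $K_q$ is one of $\Q$, $K_5$, $K_7$, $K_8$, $K_{12}$, $K_{20}$.
\end{theorem}

Section \ref{s:gen} contains notation and general lemmas, and Section \ref{s:m} proves Theorem \ref{thm:rd}. Section \ref{s:det} gives an estimate for prime divisors of determinants, which is used in Section \ref{s:two} to prove Theorem \ref{thm:main}. Cyclotomic fields are treated in Section \ref{s:cyc}.

We do not prove that the list \eqref{eq:list} is complete. The bound on the degree that our argument provides is far too large for the remaining fields to be checked by computer.

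\section{Generalities}\label{s:gen}

Throughout, $K$ is a totally real field of degree $d$, with ring of integers $\co=\co_K$, discriminant $\Delta$, and root discriminant $D=\Delta^{1/d}$. Using the embeddings $\sigma:K\hookrightarrow\R$ as coordinates, we view $\co$ as a lattice of covolume $\sqrt\Delta$ in $\R^d$. We write $x_\sigma$ for the coordinates of $x\in\R^d$ and $\|x\|$ for its Euclidean length. The set of totally positive elements of $K$ is $K^+$, and $\alpha\preceq\beta$ means that $\beta-\alpha\in K^+\cup\{0\}$. The valuation at a prime ideal $\fp$ is $v_\fp$, and $\fp$ is \textit{dyadic} if it divides 2. Following \cite{KKOY}, a \textit{half-square} is an element of $\co$ of the form $x^2/2$ with $x\in\co$.

We use the normalized norm $n(x)=|\Nr_{K/\Q}(x)|^{1/d}$. It is multiplicative, it is at least 1 on nonzero integers, and H\"older's inequality gives
\begin{equation}\label{eq:super}
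n(\alpha+\beta)\ge n(\alpha)+n(\beta)\qquad\text{for }\alpha,\beta\succeq0.
\end{equation}
In particular, if $\beta$ is a sum of $k$ nonzero integral squares, then $k\le n(\beta)$.

\begin{lemma}\label{lem:five}
For $x,y\in K$, some $z\in\{x,y,x+y,x-y\}$ satisfies $\sqrt5\,n(z)^2\le n(x^2+y^2)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:super} to $(x^2+y^2)^2=4x^2y^2+(x+y)^2(x-y)^2$.
\end{proof}

All boxes and cubes will have sides parallel to the axes and, unless written out otherwise, will be half-open. For $s>0$, let
\[\rho(s)=s^{-d}\max_{z\in\R^d}\bigl|\co\cap(z+[0,s)^d)\bigr|\]
be the largest density of $\co$ in a cube of side $s$. Let $\Lambda(t)=\max(0,2-4|t|)$, which is a probability density on $[-\frac12,\frac12]$, and for $\gamma\in K^+$ put
\[w_\gamma(x)=\prod_\sigma\frac{\Lambda(x_\sigma/\gamma_\sigma)}{\gamma_\sigma}.\]

\begin{lemma}\label{lem:rho}
Let $s>0$.

a) We have $\rho(s)\ge s^{-d}$ and $\rho(s)\ge\Delta^{-1/2}$.

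b) A box with sides $b_\sigma$ contains at most $\rho(s)\prod_\sigma(b_\sigma+s)$ points of $\co$. In particular, $\rho(s')\le2^d\rho(s)$ for $s'\ge s$.

c) If $s\ge D$, then $\rho(s)\le e^d\Delta^{-1/2}$.

d) If $\gamma\in K^+$ and $\gamma_\sigma\le b$ for all $\sigma$, then $\sum_{x\in\co}w_\gamma(x)\ge(1+b/s)^{-d}\rho(s)$.
\end{lemma}

\begin{proof}
Part a) follows by taking a cube that contains 0, and by averaging over all cubes. For b), cover the box by $\prod\lceil b_\sigma/s\rceil$ cubes of side $s$.

c) The function $F(x)=\prod_\sigma\bigl(\frac{\sin(\pi x_\sigma/s)}{\pi x_\sigma/s}\bigr)^2$ has Fourier transform $\prod_\sigma s\max(0,1-s|\nu_\sigma|)$. A nonzero element $\nu$ of the codifferent has $|\Nr_{K/\Q}(\nu)|\ge1/\Delta$, so that $|\nu_\sigma|\ge1/s$ for some $\sigma$. Poisson summation therefore gives $\sum_{x\in\co}F(x-z)=s^d\Delta^{-1/2}$ for all $z$. It remains to note that $F\ge(4/\pi^2)^d\ge e^{-d}$ on $[-s/2,s/2]^d$.

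d) We have $w_\gamma=g*g$, where $g$ is the uniform probability density on $\prod[-\gamma_\sigma/4,\gamma_\sigma/4]$. Let $X$ consist of $\rho(s)s^d$ points of $\co$ in a cube of side $s$. By the Cauchy--Schwarz inequality,
\[|X|\sum_{x\in\co}w_\gamma(x)\ge\sum_{x,x'\in X}w_\gamma(x-x')=\int_{\R^d}\Bigl(\sum_{x\in X}g(z-x)\Bigr)^2dz\ge\frac{|X|^2}{(s+b)^d}.\qedhere\]
\end{proof}

The next lemma is a convex variant of the Sauer--Shelah lemma. It is a form of the cell counting argument of Rudelson and Vershynin \cite{RV}. Suppose that $\R$ is partitioned into finitely many intervals, called \textit{cells}, which are numbered from left to right. The \textit{pattern} of $x\in\R^d$ is the vector of the numbers of the cells containing its coordinates.

\begin{lemma}\label{lem:cells}
Let $X\subset\R^d$ be a finite nonempty set whose points have patterns that are distinct and congruent modulo $2$. Then there are at least $|X|$ pairs $(I,B)$ such that $I$ is a set of coordinates, $B\subset\R^I$ is a product of bounded cells, and $B$ is contained in the projection of $\conv X$ to $\R^I$. (The empty set $I$ contributes one pair.)
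\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being clear. If $|X|>1$, then there are a coordinate $\sigma$, a bounded cell $\Gamma$, and a partition of $X$ into nonempty sets $X_-$ and $X_+$ whose $\sigma$-coordinates lie to the left and to the right of $\Gamma$, respectively. Each pair for $X_-$ or $X_+$ is a pair for $X$. If $(I,B)$ is a pair for both of them, then $\sigma\notin I$. By convexity, $(I\cup\{\sigma\},B\times\Gamma)$ is then a pair for $X$, and it is a pair for neither $X_-$ nor $X_+$. Hence $X$ has at least $|X_-|+|X_+|$ pairs.
\end{proof}

\section{Multiples of $m$ and the root discriminant}\label{s:m}

The key step says that if $\rho$ is almost constant near $T$, then it decreases very slowly from about $\sqrt{mT}$ onwards.

\begin{prop}\label{prop:step}
For every $\ve\in(0,1)$ there are an integer $M\ge2$ and constants $\eta,C_\ve>0$ with the following property. Suppose that $K$ satisfies $(P_m)$ and that $T$ is a positive integer with
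\begin{equation}\label{eq:flat}
\rho(T/M)\le e^{\eta d}\rho(MT).
\end{equation}
Put $R=\sqrt{MmT}$. Then $\rho(HR)\le(C_\ve H^\ve)^d\rho(2H^2R)$ for every positive integer $H$.
\end{prop}

\begin{proof}
Let $J$ be an even integer that is large in terms of $\ve$, and put $M=J^22^J$ and $\eta=1/J$. The letter $C$ denotes absolute constants, and $c_\ve,C_\ve$ denote positive constants depending only on $\ve$; their values may change from line to line.

\medskip

\textbf{Step 1: A random totally positive integer.} Put $\alpha_0=T$. Given $\alpha_{i-1}=\gamma$, where $1\le i\le J$, choose $x\in\co$ with probability proportional to $w_\gamma(x)$, and put
\[\alpha_i=\gamma+x,\qquad \xi^{(i)}_\sigma=\lfloor Jx_\sigma/\gamma_\sigma\rfloor.\]
Since $|x_\sigma|<\gamma_\sigma/2$, all conjugates of all $\alpha_i$ lie in $[2^{-J}T,2^JT]$.

For $a\in\Z$, let $\tilde p(a)$ be $1/J$ times the maximum of $\Lambda$ on $[a/J,(a+1)/J]$. It vanishes unless $-J/2\le a<J/2$, and $1\le\sum_a\tilde p(a)\le1+4/J$. Let $p$ be the probability distribution proportional to $\tilde p$. For $a\in\Z^d$, the condition $\xi^{(i)}=a$ confines $x$ to a box with sides $\gamma_\sigma/J\ge JT/M$. We apply Lemma \ref{lem:rho}b) with $s=T/M$ and Lemma \ref{lem:rho}d) with $s=MT$. Whatever the previous choices were, the probability that $\xi^{(i)}=a$ is at most
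\[\Bigl(1+\frac1J\Bigr)^{2d}\,\frac{\rho(T/M)}{\rho(MT)}\prod_\sigma\tilde p(a_\sigma)\le e^{7d/J}\prod_\sigma p(a_\sigma).\]
Thus the joint distribution of all $\xi^{(i)}_\sigma$ is at most $e^{7d}$ times the distribution of independent variables with law $p$.

Put
\[W_\sigma=\sum_{i=1}^J\log\bigl(1+\xi^{(i)}_\sigma/J\bigr)-\mu,\]
where the constant $\mu\in[-J,J]$ is chosen so that $W_\sigma$ has mean zero in the independent model. In that model the summands are bounded by $\log2$ in absolute value, and their variance tends to a positive limit as $J\to\infty$. Hence $\E\exp(|W_\sigma|/\sqrt J)\le C$ by Hoeffding's lemma, and $W_\sigma$ falls into any given unit interval with probability at most $C/\sqrt J$ by the Berry--Esseen theorem. For the actual process, we conclude that
\begin{equation}\label{eq:anti}
\Pr\bigl(\lfloor W_\sigma\rfloor=a_\sigma\text{ for all }\sigma\in I\bigr)\le C^dJ^{-|I|/2}
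\end{equation}
for every set of coordinates $I$ and all $a\in\Z^I$, and that $\sum_\sigma|W_\sigma|\le C\sqrt J\,d$ with probability at least $3/4$. Moreover, $\alpha=\alpha_J\in\co^+$ satisfies
\begin{equation}\label{eq:logalpha}
|\log(\alpha_\sigma/T)-\mu-W_\sigma|\le2,
\end{equation}
as each of the $J$ roundings changes the logarithm by at most $2/J$.

\medskip

\textbf{Step 2: Taking square roots.} For each possible $\alpha$, fix a representation $m\alpha=\sum_jy_j^2$ with $y_j\in\co$. Let $Y=\sum_jg_jy_j\in\R^d$, where the $g_j$ are independent standard normal variables. Given the choices in Step 1, $Y_\sigma$ is normal with mean 0 and variance $m\alpha_\sigma$. Put $Z_\sigma=\log(Y_\sigma^2/(mT))-\mu$. Then $\E|Z_\sigma-W_\sigma|\le C$ by \eqref{eq:logalpha}, and $\E\|Y\|^2\le2^JmTd$. By Markov's inequality, with probability at least $1/4$ we have simultaneously
\begin{equation}\label{eq:good}
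\sum_\sigma|W_\sigma|\le C\sqrt J\,d,\qquad\sum_\sigma|Z_\sigma-W_\sigma|\le Cd,\qquad\|Y\|^2\le4\cdot2^JmTd.
\end{equation}

Let $L=\lceil\sqrt J\log J\rceil$, and cut $\R$ into cells at the points $\pm\sqrt{mT}\,e^{(\mu+j)/2}$ for integers $|j|\le L$. There are $4L+1$ bounded cells, each of length at least $c_\ve R$. Consider a pattern of $Y$ that occurs together with \eqref{eq:good}, and let $I_0$ be the set of coordinates whose cell is bounded and does not contain 0. Outside $I_0$ we have $|Z_\sigma|\ge L$, and so $|I_0|\ge d-Cd/\log J$. On $I_0$ the pattern determines $Z_\sigma$ up to 1. The second inequality in \eqref{eq:good} then leaves at most $C^d$ possibilities for $(\lfloor W_\sigma\rfloor)_{\sigma\in I_0}$. By \eqref{eq:anti}, the probability that $Y$ has the given pattern and \eqref{eq:good} holds is at most $C^dJ^{-d/2}$.

Consequently, at least $(\sqrt J/C)^d$ patterns occur together with \eqref{eq:good}, and at least a $2^{-d}$ fraction of them are congruent modulo 2. Let $X$ contain, for each of the latter patterns, one value of $Y$ with this pattern for which \eqref{eq:good} holds. Let $(I,B)$ be a pair from Lemma \ref{lem:cells} with $|I|$ maximal. Then
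\[(\sqrt J/C)^d\le|X|\le2^d(4L+1)^{|I|},\]
and so $|I|\ge(1-\ve)d$ if $J$ is large enough. The projection of $\conv X$ to $\R^I$ contains a cube of side $c_\ve R$.

\medskip

\textbf{Step 3: Returning to the lattice.} We use Maurey's sampling argument. Let $\mathcal C$ be the set of means of finitely supported $\co$-valued random variables $U$ with $\E\|U\|^2\le R^2d$. Taking mixtures shows that $\mathcal C$ is convex. It contains each point $Y=\sum g_jy_j$ of $X$. Indeed, round the numbers $g_j$ to neighbouring integers, independently and preserving their means. The resulting variable $U$ has mean $Y$, and
\[\E\|U\|^2\le\|Y\|^2+\sum_j\|y_j\|^2\le5\cdot2^JmTd\le R^2d.\]

Put $s=HR$. For $z\in\mathcal C$, the sum of $H^2$ independent copies of the corresponding variable $U$ has mean $H^2z$, and its mean square distance from $H^2z$ is at most $s^2d$. Hence each point of $H^2\mathcal C$ is within distance $s\sqrt d$ of the set
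\[A=\{x\in\co:\|x\|\le2Hs\sqrt d\}.\]
The projection of $H^2\mathcal C$ to $\R^I$ has volume at least $(c_\ve Hs)^{|I|}$, and a ball of radius $2s\sqrt d$ can be covered by $C^d$ cubes of side $s$. Therefore $A$ meets at least $c_\ve^dH^{(1-\ve)d}$ of the cubes $s(a+[0,1)^d)$, $a\in\Z^d$.

Choose one point of $A$ from each of these cubes. At the cost of a further factor $C^d$, we may keep only points whose indices $a$ are congruent modulo 2 and which lie in one cube of side $Hs$. This gives a set $A'\subset\co$ with $|A'|\ge c_\ve^dH^{(1-\ve)d}$, any two points of which differ by more than $s$ in some coordinate. Take $\rho(s)s^d$ points of $\co$ in a cube of side $s$. The translates of this set by $A'$ are disjoint and lie in a cube of side $2Hs$. Thus
\[\rho(2Hs)(2Hs)^d\ge c_\ve^dH^{(1-\ve)d}\rho(s)s^d,\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:rd}$]
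Put $\delta(s)=\frac1d\log(\sqrt\Delta\,\rho(s))$. By Lemma \ref{lem:rho}, we have $\delta(s)\ge0$, and $\delta(s')\le\delta(s)+\log2$ for $s'\ge s$. Call $u\in(0,1]$ \textit{admissible} if
\[\delta(mD^u)=o(\log D)\qquad\text{as }D\to\infty,\]
uniformly over all $K$ and $m$ satisfying $(P_m)$. The number 1 is admissible by Lemma \ref{lem:rho}c). We show that if $u$ is admissible, then so is $7u/8$.

Fix $\ve\in(0,1)$, take $M$ and $\eta$ from Proposition \ref{prop:step}, and let $D$ be large in terms of $u$ and $\ve$. Consider the integers $T_i=\lceil mD^u\rceil M^{2i+1}$, $i\ge0$, that do not exceed $mD^{9u/8}$. There are $\gg_{u,\ve}\log D$ of them. If \eqref{eq:flat} failed for all of them, then summing the inequalities $\delta(T_i/M)>\eta+\delta(T_{i+1}/M)$ would give $\delta(\lceil mD^u\rceil)\gg_{u,\ve}\log D$, contrary to the admissibility of $u$.

So \eqref{eq:flat} holds for some $T\in[mD^u,mD^{9u/8}]$. Then $mD^{u/2}\le R\le\sqrt M\,mD^{9u/16}$. For $H=\lceil D^{u/4}\rceil$, we have $HR\le mD^{7u/8}$ and $2H^2R\ge mD^u$. Proposition \ref{prop:step} now yields
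\[\delta(mD^{7u/8})\le\delta(mD^u)+\ve\log D+O_\ve(1).\]
As $\ve$ was arbitrary, $7u/8$ is admissible.

Thus there are arbitrarily small admissible $u$. Lemma \ref{lem:rho}a) gives $\delta(s)\ge\frac12\log D-\log s$, and so $\log m\ge(\frac12-u-o(1))\log D$ for each of them. This proves the inequality. For a given exponent, the argument has finitely many steps, all with effective constants.
\end{proof}

\section{Prime divisors of determinants}\label{s:det}

This section does not use $(P_m)$. For $v=(x,y)$ and $v'=(x',y')$ in $\co^2$, write $[v,v']=xy'-x'y$. We show that a large set of short vectors has small determinants involving many different primes. The proof combines the product formula with the positivity of the logarithmic energy at each place, as is done in the equidistribution theory of points of small height (see, e.g., \cite{FRL}).

\begin{prop}\label{prop:det}
Let $R\ge1$, $t>0$, and $a,b\in K^+$. Let $\ell\ge2$ be an integer and put $\lambda=\ell^{1/(\ell-1)}$. Let $V$ be a set of pairs $(x,y)$ of nonzero elements of $\co$, with distinct quotients $x/y$, such that
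\[n(x^2+y^2)\le R\qquad\text{and}\qquad n(ax^2+by^2)\le2t\sqrt{n(ab)}.\]
Let $S$ be a finite nonempty set of prime ideals that contains all prime divisors of $[v,v']$ whenever $v,v'\in V$ are distinct and $n([v,v'])\le\lambda t$. Then $|V|\le(Cd)^\ell|S|$, where $C$ depends only on $R$.
\end{prop}

\begin{proof}
We may assume that $V$ is finite and nonempty. Call distinct $v,v'\in V$ \textit{distant} if $n([v,v'])>\lambda t$. Put $B=d\log(2R)$ and $\kappa=1/(28B)$.

\medskip

\textbf{Step 1: Removing most distant pairs.} Take $\ell$ distinct elements $v_i=(x_i,y_i)$ of $V$. In each embedding, write $(\sqrt a\,x_i,\sqrt b\,y_i)=r_i(\cos\phi_i,\sin\phi_i)$ with $r_i>0$. Then $|[v_i,v_j]|=r_ir_j|\sin(\phi_i-\phi_j)|/\sqrt{ab}$. Hadamard's inequality for the Vandermonde determinant of $\ell$ points on the unit circle gives $\prod_{i<j}|2\sin(\phi_i-\phi_j)|\le\ell^{\ell/2}$. Multiplying over all embeddings, we find that the geometric mean of the numbers $n([v_i,v_j])$ is at most $\lambda t$. So no $\ell$ elements of $V$ are pairwise distant.

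Start with $V'=V$. As long as some $v\in V'$ is distant from more than $\kappa|V'|$ elements of $V'$, replace $V'$ by the set of these elements. By the previous paragraph, this happens at most $\ell-2$ times. In the end $|V'|\ge\kappa^{\ell-2}|V|$, and each element of $V'$ is distant from at most $\kappa|V'|$ others. Put $N=\lfloor|V'|/4\rfloor$. It suffices to prove that
\begin{equation}\label{eq:N}
N\le11(B+1)(|S|+d).
\end{equation}
We may assume that $N\ge1$, so that $|V'|\le7N$. We identify $(x,y)\in V'$ with $\theta=x/y$.

\medskip

\textbf{Step 2: Local energies.} For each place $w$ of $K$, let $|\cdot|_w$ be the absolute value in the product formula, so that $|z|_\fp=(\Nr\fp)^{-v_\fp(z)}$. The height $h(z)=\sum_w\log\max(1,|z|_w)$ satisfies $h(\theta)\le\frac d2\log R$ on $V'$. Hence distinct $\theta,\theta'\in V'$ satisfy
\[\bigl|\log|\theta-\theta'|_w\bigr|\le h(\theta-\theta')\le B\qquad\text{for all }w.\]
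For disjoint $N$-element sets $A,A'\subset V'$, let $c=1_A-1_{A'}$ and
\[E_w(A,A')=-\sum_{\theta\ne\theta'}c(\theta)c(\theta')\log|\theta-\theta'|_w,\]
where the sum is over ordered pairs. We claim that
\begin{equation}\label{eq:energy}
E_w(A,A')\ge-2N(B+1).
\end{equation}

If $w$ is real, spread the mass $c(\theta)$ uniformly over the circle in $\mathbb C$ with centre $\theta$ and radius $e^{-B-1}$. The corresponding discs are disjoint, so the logarithmic energy of the resulting signed measure is $E_w(A,A')+2N(B+1)$. This is nonnegative because the total mass is zero \cite[Lemma I.1.8]{ST}.

If $w=\fp$, consider the matrix with entries $v_\fp(\theta-\theta')$, in which the diagonal entries are replaced by the largest off-diagonal entry. It is the sum of a constant matrix and of the indicator matrices of several equivalence relations $v_\fp(\theta-\theta')\ge j$. Its quadratic form is therefore nonnegative at $c$. As the diagonal entries are at most $B/\log\Nr\fp$, we again obtain \eqref{eq:energy}.

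\medskip

\textbf{Step 3: A gain at one place.} Order $V'$ using one real embedding $\sigma$, and let $A_1<A_2<A_3<A_4$ be consecutive blocks of $N$ elements. For $\theta_i\in A_i$, the distances $d_{ij}=|\theta_i-\theta_j|_\sigma$ satisfy $d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}$, and so
\[(d_{13}d_{24})^2\ge4\,d_{12}d_{23}d_{34}d_{14}.\]
Take logarithms and average over all choices of the $\theta_i$. Writing $E_{ij}=E_\sigma(A_i,A_j)$, we obtain
\[2E_{13}+2E_{24}-E_{12}-E_{23}-E_{34}-E_{14}\ge2N^2\log4,\]
since the pairs inside a single block cancel on the left. By \eqref{eq:energy}, one of $E_{13},E_{24}$ is at least $N^2\log2-2N(B+1)$. Let $A,A'$ be the corresponding blocks, and let $E$ be the sum of $E_w(A,A')$ over the real places and the places in $S$. Then
\begin{equation}\label{eq:lower}
E\ge N^2\log2-2N(B+1)(|S|+d).
\end{equation}

\medskip

\textbf{Step 4: The product formula.} Put $f(z)=\sum_{\fp\notin S}v_\fp(z)\log\Nr\fp$. Since $\theta-\theta'=[v,v']/(yy')$ and $\sum c(\theta)=0$, the product formula gives
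\[E=-\sum_{\theta\ne\theta'}c(\theta)c(\theta')f([v,v'])-2\sum_{\theta\in A\cup A'}f(y).\]
Here $f(y)\ge0$. Further, $f([v,v'])=0$ unless $v,v'$ are distant, and always $0\le f([v,v'])\le d\log R\le B$. Thus $E\le2N\cdot7\kappa N\cdot B=N^2/2$. Together with \eqref{eq:lower}, this proves \eqref{eq:N}.
\end{proof}

\section{Multiples of 2}\label{s:two}

Throughout this section, $K$ satisfies $(P_2)$. We first show that every integer can be made totally positive at a small cost in norm. The use of signatures of units goes back to Siegel \cite{Si3}, and the alternative between squares and half-squares also appears in \cite{KKK, KKOY}.

\begin{lemma}\label{lem:small}
Let $\alpha\in\co^+$. If $n(\alpha)<\sqrt2$, or if $n(\alpha)=\sqrt2$ and $\sqrt2\notin K$, then $\alpha$ is a square or a half-square.
\end{lemma}

\begin{proof}
Suppose not. As $n(2\alpha)<3$, we have $2\alpha=x^2+y^2$ with nonzero $x,y\in\co$ and $x\ne\pm y$. Then $z=xy(x^2-y^2)/2=xy(\alpha-y^2)$ is a nonzero integer, and
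\[16\alpha^4=64z^2+(x^4-6x^2y^2+y^4)^2.\]
By \eqref{eq:super}, $n(\alpha)\ge\sqrt2$, and equality forces $x^2/y^2=3\pm2\sqrt2$.
\end{proof}

Let $G=\co^\times K^+$ be the group of those elements of $K^\times$ that have a totally positive associate.

\begin{lemma}\label{lem:sign}
The index of $G$ in $K^\times$ is at most $2$. It equals $2$ exactly when some totally positive unit is not a square, and in this case:

a) $\sqrt2\notin K$, and $(2)=(\pi)^2$ for some $\pi\in\co$;

b) each $z\in\co\cap G$ with $n(z)\le\sqrt2$ generates the square of a principal ideal;

c) some $\tau\in\co\setminus G$ satisfies $\tau^2\mid2$ and $n(\tau)\ge2^{1/4}$.
\end{lemma}

\begin{proof}
There are $2^d$ signatures and $2^d$ classes of units modulo squares. Hence the index equals the number of classes of totally positive units modulo squares. This is at most 2 by Lemma \ref{lem:small}, as the product of two half-squares is a square.

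Let $\epsilon$ be a nonsquare totally positive unit. Then $\epsilon=\pi^2/2$ with $\pi\in\co$, which gives a). Every half-square has the form $x^2/2=\epsilon(x/\pi)^2$, so b) follows from Lemma \ref{lem:small}. For c), take $\tau=\pi$ if $\pi\notin G$. Otherwise, write $(\pi)=(\pi')^{2^j}$ with $\pi'\in\co$ and $j$ maximal. By b), we have $j\ge1$ and $\pi'\notin G$, and so we can take $\tau=\pi/\pi'$.
\end{proof}

For real $r>0$ and an integer $j\ge0$, put
\[\mathcal A(r,j)=\{\alpha\in\co^+:\ n(\alpha)\le r\ \text{ and }\ v_\fp(\alpha)\ge(1-2^{-j})v_\fp(2)\text{ for all }\fp\}.\]
Let $S(r,j)$ be the finite set consisting of the dyadic primes and of all primes that divide some element of $\mathcal A(r,j)$. We write $S(r)=S(r,0)$.

Let $z\in\co$ be nonzero. By considering a totally positive associate of $z$, $z\tau$, or $z/\tau$, we see that all prime divisors of $z$ lie in
\begin{equation}\label{eq:convert}
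\begin{cases}
S(n(z))&\text{if }z\in G,\\
S(\sqrt2\,n(z))&\text{in every case},\\
S(2^{-1/4}n(z))&\text{if }z\notin G\text{ and }2\mid z^2.
\end{cases}
\end{equation}

The following recursion either decreases $r$ by a fixed factor, or increases $j$ at almost no cost in $r$.

\begin{prop}\label{prop:rec}
Let $1\le r\le r_0$ and $j\ge0$. Let $\ell\ge2$ be an integer and put $\lambda=\ell^{1/(\ell-1)}$. Then
\[|S(r,j)|\le Cd\Bigl(Q\,|S(\lambda r,j+1)|+\bigl(Q\,|S(0.95\lambda r)|\bigr)^{2r}\Bigr),\]
where $Q=(Cd)^\ell$ and $C$ depends only on $r_0$.
\end{prop}

\begin{proof}
Write $S'=S(0.95\lambda r)$. All implied constants depend only on $r_0$, and Proposition \ref{prop:det} will always be used with $R=4r_0$. Note that an integral ideal of norm at most $(2r)^d$ has $O(d)$ prime divisors.

\medskip

\textbf{Step 1: Squares and half-squares.} Sort the elements $x^2/c\in\mathcal A(r,j)$, where $x\in\co$ and $c\in\{1,2\}$, into at most four types according to $c$ and the coset $xG$. Fix one element of each type that occurs. We discard the dyadic primes and the prime divisors of the fixed elements, which is $O(d)$ primes in total.

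Let $\fp\in S(r,j)$ be one of the remaining primes, and choose $\alpha\in\mathcal A(r,j)$ with $v_\fp(\alpha)$ positive and minimal. Suppose that $\alpha=x^2/c$, and let $\alpha_0=x_0^2/c$ be the fixed element of the same type. Then $\beta=xx_0/c$ lies in $G$ and $\beta^2=\alpha\alpha_0$. So an associate of $\beta$ lies in $\mathcal A(r,j)$, while $v_\fp(\beta)=v_\fp(\alpha)/2$, a contradiction. Hence $\alpha$ is neither a square nor a half-square, and
\begin{equation}\label{eq:rep}
2\alpha=x_1^2+\dots+x_k^2,\qquad\alpha\in\mathcal A(r,j),\quad 0\ne x_i\in\co,\quad2\le k\le2r,
\end{equation}
with $x_1\ne\pm x_2$ if $k=2$.

Suppose that $\fp$ divides all $x_i$. If $k\ge3$, then $n(x_i^2)\le2r/3$ for some $i$. If $k=2$, then Lemma \ref{lem:five} gives a nonzero $z\in\fp$ with $n(z^2)\le2r/\sqrt5$. In both cases $\fp\in S'$.

Otherwise, $\fp$ divides the integral ideal $2\alpha\,(x_1,\dots,x_k)^{-2}$. This ideal has $O(d)$ prime divisors, and it depends only on the projective point $(x_1:\dots:x_k)$, which we call the \textit{shape} of \eqref{eq:rep}. It remains to count the shapes.

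\medskip

\textbf{Step 2: Two squares.} Choose one vector $(x,y)=(x_1,x_2)$ for each shape with $k=2$. For two such vectors, belonging to $\alpha$ and $\alpha'$, the determinant $z=xy'-x'y$ satisfies
\[z(z+2x'y)=2(\alpha y'^2-\alpha'y^2).\]
If $v_\fp(z)<v_\fp(2)$, then the left-hand side has valuation $2v_\fp(z)$, and the right-hand side has valuation at least $(2-2^{-j})v_\fp(2)$. It follows that
\[v_\fp(z)\ge(1-2^{-j-1})v_\fp(2)\qquad\text{for all }\fp,\]
and in particular $2\mid z^2$. Suppose that $n(z)\le\lambda r$. If $z\in G$, then $z$ has an associate in $\mathcal A(\lambda r,j+1)$. If $z\notin G$, then its prime divisors lie in $S'$ by \eqref{eq:convert}. Proposition \ref{prop:det} with $a=b=1$ and $t=r$ bounds the number of these shapes by $Q(|S(\lambda r,j+1)|+|S'|)$.

\medskip

\textbf{Step 3: At least three squares.} Let $\Omega$ be the set of quotients $x/y$ of nonzero integers with $n(x^2+y^2)\le4r/3$. We apply Proposition \ref{prop:det} with $a=b=1$ and $t=2r/3$. As $2\sqrt2/3<0.95$, we may take $S=S'$ by \eqref{eq:convert}, and so $|\Omega|\le Q|S'|$.

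Given \eqref{eq:rep} with $k\ge3$, we group its summands into blocks, starting with $k$ blocks of size one. If $\beta_1,\beta_2,\beta_3$ are the sums of three different blocks, then \eqref{eq:super} gives
\[n(\beta_1+\beta_2)+n(\beta_1+\beta_3)+n(\beta_2+\beta_3)\le n(4\alpha)\le4r.\]
So two of them can be merged into a block whose sum has normalized norm at most $4r/3$. We repeat this until two blocks remain. After renumbering, their sums are
\[\beta=x_1^2+\dots+x_l^2,\qquad\beta'=x_{l+1}^2+\dots+x_k^2,\qquad2\le l<k.\]
Renumbering does not affect the ideal in Step 1, so it is enough to count the shapes of representations arranged in this way. The $k-2$ quotients $x_i/x_1$ for $1<i\le l$ and $x_i/x_k$ for $l<i<k$ all lie in $\Omega$. Fix $k$, $l$, and these quotients. We claim that at most $Q|S'|$ shapes remain.

We will choose nonzero integers $x$ and $y$ such that $x/x_1$ and $y/x_k$ depend only on the fixed data, and $x^2+y^2\preceq4\alpha$. Then $a=\beta/x^2$ and $b=\beta'/y^2$ are fixed, $ax^2+by^2=2\alpha$, and the shape is determined by $x/y$. The claim will follow from Proposition \ref{prop:det} with $t=r/\sqrt{n(ab)}$, once we check that $S=S'$ is allowed.
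\begin{itemize}
\item If $k\ge4$, let $x$ and $y$ be elements $x_i$ with the least value of $n(x_i)$ in the respective blocks. Then $n(ab)\ge l(k-l)\ge3$.
\item If $k=3$ and $x_1\ne\pm x_2$, let $y=x_3$, and choose $x\in\{x_1,x_2,x_1\pm x_2\}$ by Lemma \ref{lem:five}. Then $n(ab)\ge\sqrt5$.
\item If $k=3$ and $x_1=\pm x_2$, let $x=x_1$ and $y=x_3$. Then $n(ab)=2$ and $2\mid y^2$.
\end{itemize}
In the first two cases, $\sqrt2\,t\le\sqrt2\cdot5^{-1/4}r<0.95r$. In the last case, $t=r/\sqrt2$ and all determinants $z=xy'-x'y$ satisfy $2\mid z^2$. Thus \eqref{eq:convert} always allows $S=S'$, which proves the claim.

Altogether there are $O\bigl((Q|S'|)^{2r-1}\bigr)$ shapes with $k\ge3$, and the proposition follows.
\end{proof}

From now on, put
\[J=\lfloor\log_2d\rfloor+1,\qquad\ell=\lceil(\log d)^2\rceil,\qquad\lambda=\ell^{1/(\ell-1)}.\]
Since $\lambda^J\to1$ as $d\to\infty$, there is an absolute constant $d_0\ge3$ such that $\lambda^J\le1.01$ for $d\ge d_0$.

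\begin{prop}\label{prop:few}
For $d\ge d_0$ and every $r>0$, we have $\log|S(r)|\ll(\log d)^4$, where the implied constant depends only on $r$.
\end{prop}

\begin{proof}
If $r<1$, then $S(r)$ consists of at most $d$ dyadic primes. Let $r\ge1$. Since $v_\fp(2)\le d<2^J$, all elements of $\mathcal A(\lambda^Jr,J)$ are divisible by 2, and so $S(\lambda^Jr,J)\subset S(0.96r)$. We apply Proposition \ref{prop:rec} successively to $(\lambda^jr,j)$ for $j=0,\dots,J-1$. As $0.95\cdot1.01<0.96$, this gives
\[|S(r)|\le(J+1)(CdQ)^J\bigl(Q\,|S(0.96r)|\bigr)^{3r}.\]
Here $\log Q\ll_r(\log d)^3$, and therefore
\[\log|S(r)|\le3r\log|S(0.96r)|+O_r\bigl((\log d)^4\bigr).\]
After a number of such steps that depends only on $r$, we reach the case $r<1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Theorem \ref{thm:rd}, we have $D\le D_0$ for an absolute constant $D_0$. Put $s=2\sqrt{D_0}$ and $R=s^2+1$. By Lemma \ref{lem:rho}a), some cube of side $s$ contains at least $2^d$ points of $\co$. Subtracting one of them from the others, we obtain $2^d-1$ nonzero integers $x$ with $n(x^2+1)\le R$.

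Suppose that $d\ge d_0$, and apply Proposition \ref{prop:det} to the pairs $(x,1)$, with $a=b=1$ and $t=R/2$. By \eqref{eq:convert}, we may take $S=S(R)$. Proposition \ref{prop:few} then gives
\[2^d-1\le(Cd)^\ell|S(R)|\le\exp\bigl(C'(\log d)^4\bigr)\]
with effective absolute constants $C,C'$. Hence $d$ is bounded, and so is $\Delta\le D_0^d$. By Hermite's theorem, only finitely many fields remain.
\end{proof}

\section{Real cyclotomic fields}\label{s:cyc}

We will use Siegel's theorem \cite[Theorem III]{Si2} that 1 is the only totally positive algebraic integer whose conjugates have arithmetic mean less than $3/2$.

\begin{proof}[Proof of Theorem $\ref{thm:cyc}$]
We may assume that $q\not\equiv2\pmod4$. Write $K=K_q$ and $\zeta=\zeta_q$. For $d\le5$, the statement follows from the classification \eqref{eq:list}. So suppose that $d\ge6$ and that $K$ satisfies $(P_2)$. By \cite[Theorem 1.3]{KY3}, $q$ is neither a prime nor a power of two. Consider
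\[\beta=2-\zeta-\zeta^{-1}=-\zeta^{-1}(1-\zeta)^2\in\co^+.\]
If $q=p^a$ with $p$ an odd prime and $a\ge2$, then $\beta$ has norm $p<2^{d/2}$. It is neither a square nor a half-square, which contradicts Lemma \ref{lem:small}.

Hence $q$ is not a prime power, and $\beta$ is a unit. It is not a square, because $-\zeta^{-1}$ generates the group of roots of unity in $\Q(\zeta)$. By Lemma \ref{lem:sign}, $G$ has index 2, $\sqrt2\notin K$, and $(2)=(\pi)^2$. Thus $q=4q'$ with $q'>1$ odd. The extension $\Q(\zeta)=K(\sqrt{-1})$ of $K$ is unramified at all finite places \cite[Proposition 2.15]{Wa}. The dyadic primes of $K$ have ramification index 2, so $(\pi)$ is their product, and $\pi\notin G$ by Lemma \ref{lem:sign}b).

Hilbert reciprocity for the symbol $(x,-1)$ shows that the sign of $\Nr_{K/\Q}(x)$ is $\prod(-1)^{v_\fp(x)}$, where the product is over the primes of $K$ that are inert in $\Q(\zeta)$. In particular, units have norm 1, and so $G$ is the group of elements of positive norm. As $\pi\notin G$, the dyadic primes of $K$ are inert in $\Q(\zeta)$ and their number is odd. This number is the index of the subgroup generated by 2 in $(\Z/q'\Z)^\times$. The Sylow 2-subgroup of $(\Z/q'\Z)^\times$ is therefore cyclic, and so $q'=p^a$ for an odd prime $p$. Since $d=\varphi(p^a)\ge6$, we have $p<2^{d/2}$.

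Let $F=K_{q'}$ and $\gamma=\sqrt{-1}\,(\zeta_{q'}-\zeta_{q'}^{-1})$. Then $\gamma^2\in F$ has norm $p$ over $\Q$, $K=F(\gamma)$, and $\Nr_{K/\Q}(\gamma)=(-1)^{d/2}p$. If $p\equiv1\pmod4$, then $\gamma\in G$ and $n(\gamma)<\sqrt2$, which contradicts Lemma \ref{lem:sign}b).

Finally, let $p\equiv3\pmod4$. Then $\pi\gamma$ has a totally positive associate $\alpha$, and $n(\alpha)<2$. Write $2\alpha=x_1^2+\dots+x_k^2$ with nonzero $x_i\in\co$. We have $k\ge3$, because $2\alpha$ has valuation 1 at the prime $(\gamma)$, modulo which $-1$ is not a square. The ideal $(\alpha)$ is a product of distinct primes ramified over $F$, and so it divides the different of $K/F$. Hence the elements
\[t_i=\Tr_{K/F}(x_i^2/\alpha)\]
lie in $\co_F^+$, and their sum is 4. The conjugates of one of them have mean at most $4/3$, and so this $t_i$ equals 1 by Siegel's theorem. But \eqref{eq:super} gives $n(t_i)\ge2n(x_i^2/\alpha)\ge2/n(\alpha)>1$, a contradiction.
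\end{proof}

\end{document}
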